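\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\oF}{\overline{\mathcal{F}}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bL}{\boldsymbol{\Lambda}}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\run}{\operatorname{run}}
\newcommand{\val}{\operatorname{val}}

\title{Nested free Motzkin paths and Motzkin prefixes in a strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cho, Huh, Nam, and Sohn gave a bijection between bounded free Motzkin paths and
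bounded Motzkin prefixes. We extend their theorem from one path to any number of
nested paths, with arbitrary ranges of starting and ending heights. Our bijection
is explicit, and it also gives a bounded version of Proctor's theorem on plane
partitions of rectangles and trapezoids. By a separate argument with determinants,
we refine these identities by the total number of runs or valleys, and we deduce
the corresponding identity for cornerless paths.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper shows that the correspondence between free paths and prefixes in a
strip, studied in \cite{CHNS,Cigler,Dershowitz,GP}, holds for any number of nested
paths.

All paths use the steps $u=(1,1)$, $d=(1,-1)$, and $f=(1,0)$. As in \cite{CHNS}, a
\emph{free Motzkin path} goes from $(0,0)$ or $(0,1)$ to the $x$-axis, and a
\emph{Motzkin prefix} starts at $(0,0)$ and never goes below the $x$-axis. The
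\emph{skeleton} of a path is obtained by deleting its flat steps and keeping its
starting point. A tuple $\bP=(P_1,\dots,P_\ell)$ is \emph{nested} if the skeletons
have equal lengths and the skeleton of each $P_i$ lies weakly above that of
$P_{i+1}$.

Consider nested $\ell$-tuples with $m$ non-flat steps in each path and $r$ flat
steps in total. Let $\F_\ell(m,r,k)$ be the set of such tuples of free Motzkin
paths in the strip $-\lfloor k/2\rfloor\le y\le\lceil k/2\rceil$, and let
$\M_\ell(m,r,k)$ be the set of such tuples of Motzkin prefixes in the strip
$0\le y\le k$. Both sets are taken to be empty for $k=-1$. Put
\begin{align*}
\oF_\ell(m,r,k)&=\F_\ell(m,r,k)\setminus\F_\ell(m,r,k-1),\\
\oM_\ell(m,r,k)&=\M_\ell(m,r,k)\setminus\M_\ell(m,r,k-1).
\end{align*}
Let $\run(P)$ be the number of maximal blocks of equal steps in the skeleton of
$P$. We set $\run^*(P)=\run(P)-1$ if the skeleton has odd length and begins with
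$u$, or has even length and begins with $d$. Otherwise $\run^*(P)=\run(P)$. Every
statistic is extended to tuples by summing over the paths.

The following is our main theorem.

\begin{thm}\label{thm:main}
Let $\ell\ge1$ and $m,r,k\ge0$.
\begin{enumerate}
\item[(a)] There is an explicit bijection from $\oF_\ell(m,r,k)$ to
$\oM_\ell(m,r,k)$ that preserves the positions of the flat steps in each path.
\item[(b)] The distribution of $\run^*$ on $\oF_\ell(m,r,k)$ equals the
distribution of $\run$ on $\oM_\ell(m,r,k)$.
\end{enumerate}
\end{thm}

The endpoints need not be in the middle of the strip. For $a,a'\ge0$, let
\begin{align*}
W(a,a')&=\{|a-a'|,\ |a-a'|+2,\ \dots,\ a+a'\},\\
W_k(a,a')&=\{h\in W(a,a'): h\le 2k-a-a'\}.
\end{align*}
Every progression of difference $2$ in $\{0,\dots,k\}$ is of the form $W_k(a,a')$,
and
\begin{equation}\label{eq:window}
W_k(a,a')=W(a,a')\cap[0,k]\qquad\text{if } a+a'\le k+1 .
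\end{equation}
Fix $\ell$ and $m$. Let $\N(a,a';b,b')$ be the set of nested $\ell$-tuples of
paths in the half-plane $y\ge0$ that have $m$ steps, none of them flat, start at
heights in $W(a,a')$, and end at heights in $W(b,b')$. Let $\N_k(a,a';b,b')$ be the
subset of tuples that lie in $0\le y\le k$, start in $W_k(a,a')$, and end in
$W_k(b,b')$. For a path $P$ of such a tuple, $\val(P)$ is the number of valleys
$du$ of $P$, plus one if $P$ begins with $u$ from a height less than $a+a'$, plus
one if $P$ ends with $d$ at a height less than $b+b'$.

\begin{thm}\label{thm:general}
Let $\ell\ge1$ and $m,a,a',b,b'\ge0$.
\begin{enumerate}
\item[(a)] There is an explicit bijection $\Phi:\N(a,a';b,b')\to\N(a,b';b,a')$
that maps $\N_k(a,a';b,b')$ onto $\N_k(a,b';b,a')$ for all $k$ simultaneously.
\item[(b)] Let $m,k\ge1$, and suppose that $a+a'$, $b+b'$, $a+b'$, and $b+a'$ are
at most $k+1$. Then $\val$ has the same distribution on $\N_k(a,a';b,b')$ and on
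$\N_k(a,b';b,a')$.
\end{enumerate}
\end{thm}

Up to reflecting the strip, the inequalities in (b) can always be arranged; see
Remark~\ref{rem:range}.

For $\ell=1$, Theorem~\ref{thm:main} is due to Cho, Huh, Nam, and Sohn
\cite{CHNS}, whose bijection proves both parts. The underlying identity without
flat steps is Cigler's \cite{Cigler}, and bijections for it were found by Gu and
Prodinger \cite{GP} and by Dershowitz \cite{Dershowitz}. Dershowitz's more general
theorem is contained in the case $\ell=1$, $a=0$ of
Theorem~\ref{thm:general}(a). For several paths, the earlier results known to us
concern the unbounded case. There the identity is Proctor's theorem on rectangles
and trapezoids \cite{Proctor}. It was proved bijectively by Elizalde
\cite{Elizalde} for $\ell=2$, and by Hamaker, Patrias, Pechenik, and Williams
\cite{HPPW} and Johnson and Liu \cite{JL} for all $\ell$. In that case $\val$ is
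the down-degree statistic considered by Hopkins \cite{Hopkins}, up to duality, and
its equidistribution corresponds to the last passage percolation identity of Baik
and Rains \cite{BR}; see Barraquand and Wang \cite{BW} for a polymer version on
general trapezoids.

In Section~\ref{sec:bijection}, we build $\Phi$ from a combinatorial $R$-matrix,
whose existence we quote, and prove part (a) of both theorems. We also show that
Theorem~\ref{thm:main} fails if one nests the Motzkin paths themselves instead of
their skeletons. In Section~\ref{sec:runs}, we prove part (b) of both theorems and
apply it to cornerless paths. That proof is algebraic. The map $\Phi$ does not
preserve the statistics in general, and for $\ell\ge2$ we have no explicit
bijection that does.

\section{Bijection}\label{sec:bijection}

We read a tuple of paths one column of steps at a time, identifying $u$ with $1$
and $d$ with $-1$. Nested Dyck paths then become highest weight words of spin
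crystals. This encoding is well known; see \cite{PPSS}.

\subsection{Map $R$}\label{sec:R}

A \emph{column} is a vector $s\in\{u,d\}^\ell$, and a \emph{word} is a sequence
$c=s^1\cdots s^n$ of columns. We regard the rows of $c$ as paths from the origin
and write $h(c)=(h_1(c),\dots,h_\ell(c))$ for their final heights.

Put $\chi_i(s)=(s_i-s_{i+1})/2$ for $1\le i<\ell$, and $\chi_\ell(s)=s_\ell$. Let
$j\in\{0,\dots,n\}$ be the first index at which $\chi_i(s^1)+\dots+\chi_i(s^j)$ is
minimal. If $j=0$, then $\te_i(c)$ is undefined. Otherwise $\te_i(c)$ is obtained
by changing the entries $i,i+1$ of $s^j$ from $d,u$ to $u,d$ when $i<\ell$, and the
last entry of $s^j$ from $d$ to $u$ when $i=\ell$. Let $\tf_i$ be the partial
inverse of $\te_i$. With these operators, the words of length $n$ form the $n$th
tensor power of the spin crystal of type $B_\ell$. In particular, each connected
component has exactly one \emph{highest} word, on which all of
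$\te_1,\dots,\te_\ell$ are undefined. A word is highest if and only if its rows are
nested and stay in $y\ge0$.

Write $s\preceq s'$ if $s_1+\dots+s_j\le s'_1+\dots+s'_j$ for all $j$. Let $B^a$ be
the set of \emph{chains} $s^1\preceq\dots\preceq s^a$. These are the
Lakshmibai--Seshadri paths for $a$ times the spin weight, so $B^a$ is the component
of the word $U^a$ whose entries are all $u$ \cite{Littelmann}. The set $B^1$
consists of all columns, and $B^0$ consists of the empty word. On a tensor product
of such sets, $\te_1,\dots,\te_\ell$ act on the concatenated word.

We need the following known result. The first assertion is in \cite{OS,FOS}. For
the second, see \cite{Okado} and \cite[Section~2.2]{OSS}.

\begin{prop}\label{prop:KR}
There are operators $\te_0,\tf_0$ that make $B^a$ the Kirillov--Reshetikhin crystal
$B^{\ell,a}$ of type $D_{\ell+1}^{(2)}$ (of type $A_1^{(1)}$ if $\ell=1$). For all
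$a$ and $b$, there is an isomorphism of affine crystals
$R:B^a\otimes B^b\to B^b\otimes B^a$.
\end{prop}

Let $\varepsilon_0(c)$ be the number of times that $\te_0$ can be applied to $c$.
Since $B^a$ is the crystal of a finite-dimensional module, and the node $0$ is
adjacent only to the node $1$, we have the following standard facts.
\begin{enumerate}
\item[(K1)] The operator $\te_0$ lowers $h_1$ by $2$ and fixes $h_2,\dots,h_\ell$.
Moreover, $\varepsilon_0\ge h_1$, and $\te_2,\dots,\te_\ell$ do not change
$\varepsilon_0$.
\item[(K2)] $\varepsilon_0(c_1\otimes\dots\otimes c_n)
=\max_j\bigl(h_1(c_1\cdots c_{j-1})+\varepsilon_0(c_j)\bigr)$.
\item[(K3)] Applying $R$ to two adjacent factors of a tensor product commutes with
all $\te_i$ and preserves $h$ and $\varepsilon_0$.
\end{enumerate}

\begin{lem}\label{lem:highest}
The highest words of $B^a\otimes B^b$ are the words whose $i$th row is
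$u^a\,d^{x_i}u^{b-x_i}$, where $0\le x_1\le\dots\le x_\ell\le\min(a,b)$. Hence $h$
is a bijection from these words to the weakly decreasing sequences in
$W(a,b)^\ell$.
\end{lem}

\begin{proof}
The first column of a highest word contains no $d$, so the first factor, being a
chain, is $U^a$. All rows are then at the same height. By nestedness, the next
column has $u$ in its first $j$ rows and $d$ in the others, for some $j$. The chain
condition forces $u$ in the first $j$ rows of all later columns. The other rows are
again at a common height, so the argument repeats. This gives the stated form, and
the last row stays in $y\ge0$ exactly when $x_\ell\le a$. The converse is
immediate.
\end{proof}

By Lemma~\ref{lem:highest} and (K3), the map $R$ is computed as follows, without
using $\te_0$.
\begin{enumerate}
\item[\textbf{Step 1}.] Apply operators among $\te_1,\dots,\te_\ell$ until the word
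is highest.
\item[\textbf{Step 2}.] Replace each row $u^a\,d^{x_i}u^{b-x_i}$ by
$u^b\,d^{x_i}u^{a-x_i}$.
\item[\textbf{Step 3}.] Apply the operators $\tf_i$ corresponding to Step 1 in
reverse order.
\end{enumerate}

\begin{lem}\label{lem:eps}
Let $c\in B^a$, and suppose that $c$ remains a chain when its first row is deleted.
Then $\varepsilon_0(c)$ is the number of steps $u$ in the first row of $c$.
\end{lem}

\begin{proof}
Since $h_1\ge-a$ on $B^a$, (K1) gives $\varepsilon_0(U^a)=a$. The first row of $c$
is $d^xu^{a-x}$ for some $x$. The operators $\te_2,\dots,\te_\ell$ act on the other
rows as the operators of rank $\ell-1$. These rows form a chain, so we can turn all
their entries into $u$ without changing $\varepsilon_0$. The result is the only
element of $B^a$ with $h=(a-2x,a,\dots,a)$. It is therefore $\te_0^{\,x}(U^a)$, and
$\varepsilon_0(c)=a-x$.
\end{proof}

\subsection{Map $\Phi$}\label{sec:Phi}

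Let $\bP\in\N(a,a';b,b')$, where $P_i$ starts at height $a+a'-2x_i$ and ends at
height $b+b'-2x_i'$. Let $\widehat\bP$ be the word whose $i$th row is
\[
u^a\cdot d^{x_i}u^{a'-x_i}\cdot P_i\cdot d^{\,b'-x'_i}u^{x'_i}\cdot d^{\,b},
\]
regarded as an element of
\begin{equation}\label{eq:tensor}
B^a\otimes B^{a'}\otimes(B^1)^{\otimes m}\otimes B^{b'}\otimes B^b .
\end{equation}

\begin{lem}\label{lem:encode}
The map $\bP\mapsto\widehat\bP$ is a bijection from $\N(a,a';b,b')$ to the set of
highest words of \eqref{eq:tensor} with $h=0$. Moreover, $\bP\in\N_k(a,a';b,b')$ if
and only if $\varepsilon_0(\widehat\bP)\le k$.
\end{lem}

\begin{proof}
The highest words with $h=0$ are the nested tuples of Dyck paths. Reading a word
backwards and exchanging $u$ with $d$ preserves such tuples, and it also preserves
chains. The first assertion follows by applying Lemma~\ref{lem:highest} at both
ends.

Lemma~\ref{lem:eps} applies to every factor of $\widehat\bP$. In (K2), the first
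two factors contribute $a$ and $a+a'-x_1$, and the last two contribute $b+b'-x'_1$
and $b$. Each middle factor contributes the larger of the two heights joined by the
corresponding step of $P_1$. Let $p$, $q$, and $H$ be the initial, final, and
maximal heights of $P_1$. Then
\[
\varepsilon_0(\widehat\bP)=\max\Bigl\{\frac{a+a'+p}{2},\ H,\ \frac{b+b'+q}{2}\Bigr\},
\]
which proves the second assertion.
\end{proof}

We now define $\Phi$. In $\widehat\bP$, use $R$ to move the factor $B^{a'}$ to the
right past the $m$ factors $B^1$ and past $B^{b'}$. Then use $R$ to move $B^{b'}$
to the left past the $m$ factors $B^1$. By (K3), the result is a highest word of
$B^a\otimes B^{b'}\otimes(B^1)^{\otimes m}\otimes B^{a'}\otimes B^b$ with $h=0$.
Let $\Phi(\bP)$ be the tuple that it encodes.

\begin{proof}[Proof of Theorem~\ref{thm:general}(a)]
Each move is a bijection that preserves $h$, $\varepsilon_0$, and the property of
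being highest. The claim follows from Lemma~\ref{lem:encode}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We may delete the flat steps and afterwards restore them in the same positions, so
assume $r=0$. The case $k=0$ is trivial. Let $k\ge1$, and let $\delta\in\{0,1\}$ be
the parity of $m$, which is the starting height of the free paths.

For odd $k$, translate the paths upwards by $b=(k-1)/2$ and put $a=b+\delta$. For
even $k$, put $b=k/2$ and $a=b-\delta$, apply $y\mapsto b-y$, and reverse the order
of the tuple. In both cases, $\F_\ell(m,0,j)$ becomes $\N_j(0,a;b,0)$ for $j=k$ and
for $j=k-1$.

We have $|a-b|=\delta$ and $a+b\in\{k-1,k\}$. By \eqref{eq:window}, for both values
of $j$ the set $W_j(b,a)$ consists of all integers in $[0,j]$ with the parity of
$m$. Thus $\N_j(0,0;b,a)=\M_\ell(m,0,j)$. The same map $\Phi$ serves for $j=k$ and
$j=k-1$, so it restricts to a bijection between the two differences.
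\end{proof}

\begin{ex}\label{ex:two}
Let $\ell=2$ and $\bP=(udud,\,dudu)\in\N_3(0,2;2,0)$. Name the columns $1=(u,u)$,
$2=(u,d)$, $3=(d,u)$, and $4=(d,d)$, so that $\bP$ is the word $2323$. Moving
$11\in B^2$ to the right gives
\begin{align*}
11\otimes2&\mapsto1\otimes21, & 21\otimes3&\mapsto2\otimes31,\\
31\otimes2&\mapsto1\otimes32, & 32\otimes3&\mapsto3\otimes41 .
\end{align*}
Hence $\Phi(\bP)$ is the word $1213$, that is,
$\Phi(\bP)=(uuud,\,uduu)\in\N_3(0,0;2,2)$.
\end{ex}

For $\ell=1$, a non-empty set $\N_k(a,a';b,b')$ is a distributive lattice under
pointwise comparison. Let $O_k(a,a';b,b')$ be its poset of join-irreducible
elements. Nested $\ell$-tuples are multichains in this lattice, so they correspond
to order-preserving maps from $O_k(a,a';b,b')$ to $\{0,\dots,\ell\}$. This gives
the following corollary.

\begin{cor}\label{cor:posets}
The posets $O_k(a,a';b,b')$ and $O_k(a,b';b,a')$ have the same order polynomial.
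\end{cor}

If $m\le a\le b$ and $k$ is large, then $O_k(0,a;b,0)$ is a rectangle and
$O_k(0,0;b,a)$ is a shifted trapezoid, and we recover Proctor's theorem.

\begin{rem}\label{rem:false}
Since Theorem~\ref{thm:main}(a) preserves the positions of flat steps, it covers
pointwise nested Motzkin paths whose flat steps are simultaneous. It does not
extend to arbitrary pointwise nested Motzkin paths. Each of $\F_1(2,1,2)$ and
$\M_1(2,1,2)$ has six paths. The pointwise incomparable pairs are $\{fud,udf\}$ and
$\{fdu,duf\}$ in the first set, and $\{fud,udf\}$, $\{fuu,udf\}$, and $\{fuu,ufd\}$
in the second. So there are $19$ and $18$ pointwise nested pairs, respectively. On
each side, $5$ of them lie in the strip of width $1$.
\end{rem}

\subsection{A property of $\Phi$ for one path}\label{sec:one}

For $\ell=1$, an element $d^xu^{a-x}$ of $B^a$ is determined by $x$, and
$R:B^a\otimes B^1\to B^1\otimes B^a$ is the carrier rule of the box-ball system
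\cite{TM}. Thus $\Phi:\N(0,a;b,0)\to\N(0,0;b,a)$ is a single pass through the path,
starting with $x=0$. On reading $d$, write $u$ and increase $x$ by one if $x<a$,
and write $d$ otherwise. On reading $u$, write $d$ and decrease $x$ by one if
$x>0$, and write $u$ otherwise.

\begin{prop}
If $\ell=1$ and $P\in\N(0,a;b,0)$, then $\val(\Phi(P))=\val(P)$.
\end{prop}

\begin{proof}
For $a=0$ the map is the identity, so let $a\ge1$. Split $P$ into an initial block
of steps $u$, then $\val(P)$ blocks $d^nu^{n'}$ with $n,n'\ge1$, and a final block
of steps $d$. The first and last blocks may be empty. The initial block is copied.
Each middle block becomes $u^id^ju^{i'}$ with $i,j\ge1$ and leaves $x<a$. The final
block becomes $u^id^j$, where $j>0$ only if $i>0$ and $x=a$ at the end. The path
$\Phi(P)$ ends at height $b-a+2x$, which is $a+b$ exactly when $x=a$. Hence each
middle block contributes one to $\val(\Phi(P))$, and the other blocks contribute
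nothing.
\end{proof}

This property fails for $\ell=2$. In Example~\ref{ex:two}, we have $\val(\bP)=3$
and $\val(\Phi(\bP))=2$.

\section{Valleys, runs, and cornerless paths}\label{sec:runs}

We now count nested tuples by valleys. Determinant formulas for the turns of
non-intersecting paths with at most one wall are surveyed in \cite{Krattenthaler}.
For two walls we use determinants of Bethe ansatz type, in the spirit of Sch\"utz
\cite{Schutz}. Throughout this section $k\ge1$, $0<\tau<1$, $t=\tau^2$, and
$\theta\in\mathbb R$. Our generating functions are polynomials in $t$ and $\theta$,
so it suffices to compare them at these values.

\subsection{A determinant formula}\label{sec:det}

Let $w$ be a variable and put
\[
\xi=1+\tau w,\qquad \eta=1+\tau/w,\qquad z=\sqrt{\xi/\eta},\qquad
\Lambda=\eta z=\xi/z .
\]
Let $\A_0=\mathbb C[w^{\pm1},\xi^{-1},\eta^{-1}]$ and $\A=\A_0\oplus\A_0z$. The
domain $\A$ has an involution $g\mapsto\bar g$ that inverts $w$ and $z$. It
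exchanges $\xi$ with $\eta$ and fixes $\Lambda$. Write $[g]=g-\bar g$. In the
domain $\A^{\otimes\ell}$, with variables $w_i,z_i$, put
\[
\bigwedge_j g_j=\det\bigl(g_j(w_i,z_i)\bigr)_{1\le i,j\le\ell},
\qquad \bL=\prod_{i=1}^{\ell}\Lambda(w_i,z_i).
\]

For $g_0,g_1\in\A_0$, let $\rho(g_0+g_1z)$ be the sum of the residues of
$g_0\,dw/(w\xi\eta)$ at $w=0$ and $w=-1/\tau$. With $X=w^{2\ell}z^{2k}$, define
\[
\LL(g)=\sum_{n\in\mathbb Z}\rho(gX^n),\qquad
\langle F\rangle=\frac{\LL^{\otimes\ell}(F)}{(-2)^\ell\,\ell!}
\quad (F\in\A^{\otimes\ell}).
\]
The only possible poles are $0$ and $-1/\tau$, where $X$ vanishes, and $\infty$ and
$-\tau$, where $X^{-1}$ vanishes. By the residue theorem, the sum over $n$ is
therefore finite. Since $[w^\ell z^k]=w^{-\ell}z^{-k}(X-1)$,
\begin{equation}\label{eq:kill}
\LL\bigl(g\cdot[w^\ell z^k]\bigr)=0\qquad\text{for all } g\in\A .
\end{equation}

\begin{lem}\label{lem:residue}
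Let $\mu(\alpha,\beta)=\LL(\Lambda w^\alpha z^\beta)$. Then $\mu(\alpha,\beta)=0$
for even $\beta$. Suppose that $\beta$ is odd, $|\alpha|\le2\ell$, and
$|\beta|<2k$. If $\alpha\beta\ge0$ or $|\alpha|\le1$, then $\mu(\alpha,\beta)=0$,
except that $\mu(-1,1)=\mu(1,-1)=1/\tau$.
\end{lem}

\begin{proof}
For even $\beta$ we have $\Lambda w^\alpha z^\beta\in\A_0z$. For $\beta=2n+1$, the
form that defines $\rho(\Lambda w^\alpha z^\beta)$ is
\[
w^{\alpha+n}(1+\tau w)^n(w+\tau)^{-n-1}\,dw .
\]
If $n\ge0$ and $\alpha\ge-1$, it is regular at $0$ and $-1/\tau$, unless
$(\alpha,n)=(-1,0)$, when it has residue $1/\tau$ at $0$. If $n<0$, it has no pole
at $-\tau$, so $\rho$ gives the coefficient of $dw/w$ in its expansion at infinity.
For $\alpha\le1$ this is $0$, unless $(\alpha,n)=(1,-1)$, when it is $1/\tau$.
Finally, multiplying by $X^j$ with $j\neq0$ gives the exponents $\alpha+2\ell j$
and $\beta+2kj$. Their product is non-negative, so these terms of $\LL$ vanish.
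\end{proof}

A \emph{state} is a pair $(h,\sigma)$, where $k\ge h_1\ge\dots\ge h_\ell\ge0$ are
integers of equal parity and $\sigma$ is a column. It records the final heights and
the last steps of a tuple. With $\gamma_u=\tau$ and $\gamma_d=w$, define
\[
\Psi(h,\sigma)=\bigwedge_j\,[w^{\ell-j}\gamma_{\sigma_j}z^{h_j}].
\]
We also define
\[
E^\theta_a=\bigwedge_j\,[w^{\ell-j}(\tau\theta+w)z^a],\qquad
\Omega^\theta_{a,a'}=\sum_h\bigwedge_j\,[w^{\ell-j}\omega(h_j)z^{h_j}],
\]
where $h$ runs over the weakly decreasing sequences in $W(a,a')^\ell$ and
\[
\omega(n)=\begin{cases}\tau+t\theta w&\text{if } n<a+a',\\
\tau+w&\text{if } n=a+a'.\end{cases}
\]
We omit the superscript when $\theta=1$. Note that $\Omega_{a,0}=E_a$. Since
$[1]=0$, column operations give $E^\theta_0=E_0=\bigwedge_j[w^{\ell-j+1}]$. We will
use the identities
\begin{equation}\label{eq:step}
\tau+tw=\Lambda\tau z,\qquad \tau+w=\Lambda wz^{-1}.
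\end{equation}

Fix $a,a'$ with $a+a'\le k+1$. For $m\ge1$, consider the nested tuples of $m$
non-flat steps in $0\le y\le k$ that start in $W_k(a,a')$ and end in the state
$(h,\sigma)$. Let $Z_m(h,\sigma)$ be their total weight, where each valley, and
each initial step $u$ from a height less than $a+a'$, has weight $t$.

\begin{prop}\label{prop:det}
For $m\ge1$, we have
$Z_m(h,\sigma)=\langle\bL^m\,\Omega_{a,a'}\,\Psi(h,\sigma)\rangle$.
\end{prop}

\begin{proof}
First assume $a+a'\ge1$. Set $Z_0(h,\sigma)=1$ if all $h_j$ lie in $W(a,a')$ and
$\sigma_j=u$ holds exactly when $h_j=a+a'$. Otherwise set $Z_0(h,\sigma)=0$. We
prove the formula for all $m\ge0$ by induction.

Let $m=0$. By \eqref{eq:step}, the term of $\Omega_{a,a'}$ indexed by $h'$ is
$\bigwedge_j c_j\Lambda[w^{\alpha_j}z^{\beta_j}]$, and
$\Psi(h,\sigma)=\bigwedge_jc'_j[w^{\alpha'_j}z^{h_j}]$, where
\begin{align*}
(c_j,\alpha_j,\beta_j)&=\begin{cases}(\tau,\ \ell-j,\ h'_j+1)&\text{if } h'_j<a+a',\\
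(1,\ \ell-j+1,\ h'_j-1)&\text{if } h'_j=a+a',\end{cases}\\
(c'_j,\alpha'_j)&=\begin{cases}(\tau,\ \ell-j)&\text{if }\sigma_j=u,\\
(1,\ \ell-j+1)&\text{if }\sigma_j=d.\end{cases}
\end{align*}
Here $k\ge\beta_1\ge\dots\ge\beta_\ell\ge0$. Expanding both determinants shows that
$\langle\,\cdot\,\rangle$ takes the value $\det M$ on their product, where
\[
M_{ij}=-\tfrac12c_ic'_j\,
\LL\bigl(\Lambda[w^{\alpha_i}z^{\beta_i}][w^{\alpha'_j}z^{h_j}]\bigr).
\]
If $h$ and $h'$ have different parities, then $M=0$. Otherwise
Lemma~\ref{lem:residue} removes the two terms with exponents
$\pm(\alpha_i+\alpha'_j,\beta_i+h_j)$, and leaves
\[
M_{ij}=\tfrac12c_ic'_j\bigl(\mu(\alpha_i-\alpha'_j,\beta_i-h_j)
+\mu(\alpha'_j-\alpha_i,h_j-\beta_i)\bigr).
\]
For $i<j$ we have $\alpha_i\ge\alpha'_j$, so $M_{ij}\ne0$ forces $\beta_i<h_j$.
Likewise, for $i>j$ it forces $\beta_i>h_j$. Suppose that a permutation
$\pi\neq\mathrm{id}$ contributes to $\det M$. Let $i$ be the least index that it
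moves, and put $j=\pi(i)>i$ and $i'=\pi^{-1}(i)>i$. Then
\[
\beta_{i'}\le\beta_i<h_j\le h_i<\beta_{i'},
\]
which is impossible. Hence $\det M=\prod_jM_{jj}$. By Lemma~\ref{lem:residue},
$M_{jj}$ is $1$ if $(\alpha_j-\alpha'_j,\beta_j-h_j)=\pm(1,-1)$ and is $0$
otherwise. This condition says that $h_j=h'_j$, and that $\sigma_j=u$ exactly when
$h'_j=a+a'$. Summing over $h'$ gives $Z_0(h,\sigma)$.

Now let $m\ge1$. Suppose that $h-\sigma$ is not a weakly decreasing sequence in
$[0,k]$. Then $Z_m(h,\sigma)=0$, and one of the following holds.
\begin{enumerate}
\item[i)] $h_j=h_{j+1}$ and $(\sigma_j,\sigma_{j+1})=(u,d)$ for some $j$. Then two
columns of $\Psi(h,\sigma)$ are proportional.
\item[ii)] $h_\ell=0$ and $\sigma_\ell=u$. Then the last column is $[\tau]=0$.
\item[iii)] $h_1=k$ and $\sigma_1=d$. Then the first column is $[w^\ell z^k]$, and
\eqref{eq:kill} applies.
\end{enumerate}
So the right-hand side vanishes too. For every other state, removing the last steps
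gives
\[
Z_m(h,\sigma)=\sum_{\sigma'\in\{u,d\}^\ell}
t^{\#\{j\,:\,\sigma'_j=d,\ \sigma_j=u\}}\,Z_{m-1}(h-\sigma,\sigma').
\]
On the other hand, \eqref{eq:step} says that
$\Lambda\gamma_uz^{n}=(\gamma_u+t\gamma_d)z^{n-1}$ and
$\Lambda\gamma_dz^{n}=(\gamma_u+\gamma_d)z^{n+1}$. By multilinearity,
\[
\bL\,\Psi(h,\sigma)=\sum_{\sigma'\in\{u,d\}^\ell}
t^{\#\{j\,:\,\sigma'_j=d,\ \sigma_j=u\}}\,\Psi(h-\sigma,\sigma').
\]
This completes the induction.

If $a=a'=0$, then every path begins with a step $u$ of weight $1$. Thus $Z_m$
equals $Z_{m-1}$ for the pair $(1,0)$. The formula follows because
$\Omega_{1,0}=\bL\,\Omega_{0,0}$ by \eqref{eq:step}.
\end{proof}

\begin{cor}\label{cor:gf}
Let $m\ge1$, $a+a'\le k+1$, and $b+b'\le k+1$. Let $e(\bP)$ be the number of paths
of $\bP$ that end with $d$ at a height less than $b+b'$. Then
\[
\sum_{\bP\in\N_k(a,a';b,b')}t^{\val(\bP)}\theta^{e(\bP)}
=\langle\bL^m\,\Omega_{a,a'}\,\Omega^\theta_{b,b'}\rangle .
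\]
\end{cor}

\begin{proof}
Sum Proposition~\ref{prop:det} over all $\sigma$ and all weakly decreasing
$h\in W_k(b,b')^\ell$, with a factor $t\theta$ for each $j$ such that $\sigma_j=d$
and $h_j<b+b'$. By \eqref{eq:window}, this produces all terms of
$\Omega^\theta_{b,b'}$ except those with $h_1=b+b'=k+1$. Such a term has the first
column $\Lambda[w^\ell z^k]$, so it contributes nothing by \eqref{eq:kill}.
\end{proof}

\subsection{A product formula}\label{sec:product}

The next identity explains why the four parameters can be permuted. At
$\tau=\theta=1$ it reduces to Okada's formula for the product of two rectangular
odd orthogonal characters \cite{Okada}, and \eqref{eq:littlewood} below reduces to
Macdonald's bounded Littlewood identity \cite[I.5, Example~16]{Macdonald}.

\begin{prop}\label{prop:product}
For $a\ge n\ge0$, we have $E_0\,\Omega^\theta_{a,n}=E_a\,E^\theta_n$.
\end{prop}

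\begin{proof}
We work in the fraction field of $\A^{\otimes\ell}$. Put
$g_\nu=\tau(1+\tau\theta w)z^{2\nu}$ for $\nu<n$ and $g_n=(\tau+w)z^{2n}$. Let
\[
S_{\ell,n}=\sum_{n\ge\nu_1\ge\dots\ge\nu_\ell\ge0}\ \bigwedge_jw^{\ell-j}g_{\nu_j}
\]
and
\[
C=\frac{\bigwedge_jw^{\ell-j}(\tau+w)z^n}{E_0}
=\frac{\prod_i(\tau+w_i)w_i^\ell z_i^n}{\prod_{i\le j}(w_iw_j-1)} .
\]
The last equality follows from the Vandermonde determinant and the evaluation
$E_0=\prod_iw_i^{-\ell}\prod_{i\le j}(w_iw_j-1)\prod_{i<j}(w_i-w_j)$. We claim that
\begin{equation}\label{eq:littlewood}
S_{\ell,n}=C\,E^\theta_n .
\end{equation}
Granting this, multiply both sides by $\prod_iz_i^{a-n}$ and apply
$g\mapsto g-\bar g$ in each of the $\ell$ variables. The left side becomes
$\Omega^\theta_{a,n}$. Since $E^\theta_n/E_0$ is fixed by each of the $\ell$
involutions, the right side becomes $E_aE^\theta_n/E_0$, as required.

We prove \eqref{eq:littlewood} by induction on $\ell+n$. It is clear if $\ell=0$ or
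$n=0$, so let $\ell,n\ge1$. Put $G_i=(1+\tau\theta/w_i)z_i^n$ and
$\bar G_i=(1+\tau\theta w_i)z_i^{-n}$. For a rational function $p(x)$, whose
coefficients may involve $w_1,\dots,w_\ell$, let $v(p)$ be the vector with entries
$p(w_i)G_i-p(1/w_i)\bar G_i$. Put
\[
D(p)=\det\bigl(v(p),v(x^{\ell-1}),\dots,v(x)\bigr).
\]
Then $D$ is linear, $D(x^\ell)=E^\theta_n$, and $D(x^j)=0$ for $1\le j<\ell$.

The terms of $S_{\ell,n}$ with $\nu_\ell\ge1$ add up to
$\prod_iz_i^2\cdot S_{\ell,n-1}$, which is $C\prod_iz_i\cdot E^\theta_{n-1}$ by
induction. Multiply the $i$th row of $E^\theta_{n-1}$ by $z_i$. As $z^2=\xi/\eta$,
its entries become
\[
w_i^jG_i-z_i^2w_i^{-j}\bar G_i=(1+\tau w_i)\,v\Bigl(\frac{x^j}{1+\tau x}\Bigr)_i,
\qquad j=\ell,\dots,1 .
\]
Working from right to left, add to each column $\tau$ times the column on its left.
With $\Xi=\prod_i(1+\tau w_i)$, we find that these terms contribute
\[
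C\,D\Bigl(\frac{\Xi\,x^\ell}{1+\tau x}\Bigr).
\]

For the terms with $\nu_\ell=0$, expand along the last column and apply the
induction hypothesis for $\ell-1$. Their sum is
\[
C\sum_{i=1}^{\ell}(-1)^{\ell-i}\,
\frac{\tau\bar G_i\prod_{j=1}^{\ell}(w_j-1/w_i)}{\tau+w_i}\,E^{(i)},
\]
where $E^{(i)}$ is the minor of $(v(x^{\ell-1}),\dots,v(x))$ without the $i$th row.
This is the expansion along the first column of
\[
C\,D\Bigl(\frac{\tau x\prod_j(x-w_j)}{1+\tau x}\Bigr),
\]
because the argument of $D$ vanishes at every $w_i$.

Hence $S_{\ell,n}=C\,D(q)$, where
\[
q(x)=\frac{x}{1+\tau x}\Bigl(\Xi\,x^{\ell-1}+\tau\prod_j(x-w_j)\Bigr).
\]
The expression in parentheses vanishes at $x=-1/\tau$. So $q$ is a monic polynomial
of degree $\ell$ with $q(0)=0$, and $D(q)=E^\theta_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(b)]
Take $\theta=1$. Since $\Omega_{a,a'}=\Omega_{a',a}$,
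Proposition~\ref{prop:product} gives
\[
\Omega_{a,a'}\,\Omega_{b,b'}=E_aE_{a'}E_bE_{b'}/E_0^2=\Omega_{a,b'}\,\Omega_{b,a'} .
\]
Now apply Corollary~\ref{cor:gf}.
\end{proof}

\begin{rem}\label{rem:range}
The sets $\N_k$ in Theorem~\ref{thm:general} are empty unless all four parameters
lie in $[0,k]$. Replacing $a$ by $k-a$ reflects $W_k(a,a')$ about $k/2$. So if an
even number of the parameters are replaced in this way, each of the two sets is
either unchanged or reflected in the line $y=k/2$. Choose such a replacement with
the least total. Then any two parameters have sum at most $k$, and
Theorem~\ref{thm:general}(b) applies.
\end{rem}

\subsection{Runs and cornerless tuples}\label{sec:cornerless}

The number of runs depends on the last steps as well as on the valleys. This is
where we use the parameter $\theta$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Flat steps affect neither statistic, so assume $r=0$. By subtraction, it suffices
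to compare $\F_\ell(m,0,k)$ with $\M_\ell(m,0,k)$. The cases $m=0$ and $k=0$ are
trivial, so let $m,k\ge1$.

For odd $m$, translate the free paths upwards by $b=\lfloor k/2\rfloor$ and put
$a=b+1$. For even $m$, put $a=b=\lceil k/2\rceil$, apply $y\mapsto b-y$, and
reverse the order of the tuple. In both cases $\F_\ell(m,0,k)$ becomes
$\N_k(0,a;b,0)$, where $a\ge b$ and $a+b\in\{k,k+1\}$. The value of $\run^*$ on a
free path becomes the number of peaks and valleys of $uP$, where $P$ is its image.
For a tuple this is $2\val(\bP)+\ell-e'(\bP)$, where $e'(\bP)$ is the number of
paths that end with $u$.

On the other side, $\M_\ell(m,0,k)=\N_k(0,0;b,a)$. A final step $d$ ends at a height
at most $k-1<a+b$. Hence $\val$ counts all maximal blocks of steps $d$, and $e$
counts all paths that end with $d$. It follows that $\run=2\val+\ell-e$ on this
set.

By Proposition~\ref{prop:det}, Proposition~\ref{prop:product}, and
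Corollary~\ref{cor:gf}, in this order,
\begin{align*}
\sum_{\bP\in\N_k(0,a;b,0)}t^{\val(\bP)}\theta^{e'(\bP)}
&=\langle\bL^mE_aE^\theta_b\rangle=\langle\bL^mE_0\,\Omega^\theta_{a,b}\rangle\\
&=\sum_{\mathbf Q\in\N_k(0,0;b,a)}t^{\val(\mathbf Q)}\theta^{e(\mathbf Q)} .
\end{align*}
Thus $(\val,e')$ and $(\val,e)$ are equidistributed, and so are $\run^*$ and
$\run$.
\end{proof}

A path is \emph{cornerless} if it contains neither $ud$ nor $du$. For $\ell=1$, the
following result is proved in \cite{CHNS}, where it is applied to self-conjugate
core partitions.

\begin{cor}
For $\ell,m\ge1$ and $r,k\ge0$, the following sets have the same size.
\begin{enumerate}
\item[(a)] The tuples in $\oF_\ell(m,r,k)$ whose paths are all cornerless, with no
path beginning with $d$ if $m$ is odd, and no path beginning with $u$ if $m$ is
even.
\item[(b)] The tuples in $\oM_\ell(m,r,k)$ whose paths are all cornerless and end
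with $f$.
\end{enumerate}
\end{cor}

\begin{proof}
A tuple is obtained from its skeletons by distributing $r$ flat steps among
$\ell(m+1)$ gaps. The conditions say that certain gaps are non-empty. There are
$\run^*$ such gaps in (a) and $\run$ such gaps in (b). For fixed $\ell,m,r$, the
number of distributions depends only on the number of these gaps, so the claim
follows from Theorem~\ref{thm:main}(b).
\end{proof}

\end{document}
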